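\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A characterization of good pictures in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A picture is a $d$-dimensional rectangular array of letters. A picture $f$ is good
if any two pictures of equal size that avoid $f$ can be transformed into each other,
one differing cell at a time, through pictures that avoid $f$. Otherwise it is bad.
It is known that a word is bad exactly when it has a 2-error overlap.
Anselmo, Giammarresi, Madonia and Selmi extended the notion of a bad word to two
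dimensions. We characterize the good pictures in every dimension and over every
finite alphabet. If $d\geq2$ and all sides $m_1,\ldots,m_d$ of $f$ are at least 2,
then $f$ is good if and only if it has no 2-error overlap and is constant outside
one corner cell or outside one central axis. We also prove that every bad picture has
$p$-critical pictures with $p\leq4$ and with sides $3m_k-2$. Both bounds are sharp
for $d=2$.
\end{abstract}

\section{Introduction}

The Fibonacci cube of Hsu \cite{hsu} is the subgraph of the hypercube induced by the
words that avoid $11$. Ili\'c, Klav\v{z}ar and Rho \cite{ikr} replaced $11$ by an
arbitrary word $f$, and so obtained the generalized Fibonacci cubes $Q_n(f)$.
The word $f$ is \emph{good}, or isometric, if $Q_n(f)$ is isometric in the hypercube
for every $n$, and \emph{bad} otherwise. The least $n$ at which isometry fails is the
\emph{index} of $f$ \cite{index}.

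Good words are now well understood. Klav\v{z}ar and Shpectorov \cite{ks} showed that
their density among binary words is close to $0.08$. Wei and Zhang \cite{wz} proved
that a bad word $f$ has 2-critical or 3-critical words, and deduced that its index is
less than $2|f|$. A word is bad exactly when it has a \emph{2-error overlap}, that is,
a prefix and a suffix of equal length that differ in exactly two places
\cite{ks,wei,wyz}. B\'eal and Crochemore \cite{bc} test this condition in linear time.
See \cite{afm} for larger alphabets and \cite{swap} for a distance that allows swaps.

Anselmo, Giammarresi, Madonia and Selmi \cite{agms} carried badness and the index over
to two-dimensional binary pictures, and related them to overlaps with errors. Their
work is the closest to ours. It leads to the following two problems, which to our
knowledge have not been solved, even for binary pictures in the plane.

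\begin{problem}\label{pr1}
Which pictures are good?
\end{problem}

\begin{problem}\label{pr2}
In terms of the size of a bad picture $f$, how large must the pictures be that
witness its badness, and in how many cells must they differ?
\end{problem}

We solve both problems for all dimensions $d\geq2$ and all finite alphabets. The
answer to the first is very different from the one for words. Besides 2-error overlaps
there is exactly one further obstruction, a ring of four copies of $f$ which we call
a diamond. Only two explicit families of pictures escape both. For the second problem,
four cells and sides $3m_k-2$ always suffice, and in the plane neither number can be
lowered.

The method comes from Wei and Zhang \cite{wz}. They locate the copies of $f$ that
surround a critical word, and they exclude a further copy by comparing three
overlapping ones. Our Lemma \ref{three} is a form of that comparison in $\Z^d$.
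Lemmas \ref{crit}, \ref{cycle} and \ref{two} adapt arguments that are known for words
\cite{ikr,ks,wei,wz}, and we claim no novelty for their planar binary cases in view of
\cite{agms}. The main new steps are Lemma \ref{diamond} and Theorem \ref{basic}.

Section 2 contains the notation and four lemmas. In Section 3 we construct critical
pictures and prove that the constructions apply to everything outside the two
families. Section 4 answers Problems \ref{pr1} and \ref{pr2}.

\section{Preliminaries}

Let $\Sigma$ be an alphabet with $\sigma\geq2$ letters. A \emph{box} is a product of
$d$ finite intervals of integers, and its points are \emph{cells}. Its \emph{size} is
the vector of the cardinalities of these intervals, which are its \emph{sides}. We
write $[c,c']$ for the smallest box containing $c$ and $c'$, and $e_k$ for the $k$th
unit vector. A \emph{picture} is a map from a box to $\Sigma$.

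Fix a picture $f$ of size $m=(m_1,\ldots,m_d)$ on the box
$R=\{z\in\Z^d:0\leq z_k<m_k\text{ for all }k\}$. For $c\in\Z^d$, the \emph{copy}
$f^{(c)}$ is the picture $z\mapsto f(z-c)$ on $R+c$. A picture \emph{contains $f$ at
$c$} if its restriction to $R+c$ is $f^{(c)}$. It is \emph{$f$-free} if there is no
such $c$. Let $Q_n$ be the graph on all pictures on a fixed box of size $n$, two of
them being adjacent if they differ in one cell. Let $Q_n(f)$ be the subgraph induced
by the $f$-free pictures. Then $f$ is \emph{good} if $Q_n(f)$ is isometric in $Q_n$
for every $n$, and \emph{bad} otherwise.

If $m_k=1$, the layers orthogonal to $e_k$ can be changed independently, so this
coordinate may be deleted without affecting goodness. \emph{From now on we assume that
$d\geq2$ and that $m_k\geq2$ for all $k$.}

For $v\in\Z^d$ put
\[
E(v)=\{\delta\in R:\ \delta+v\in R,\ f(\delta)\neq f(\delta+v)\}.
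\]
The copies $f^{(c)}$ and $f^{(c+v)}$ disagree exactly at the cells $c+v+\delta$ with
$\delta\in E(v)$. If $|E(v)|=r\geq1$, then $v$ is an \emph{$r$-error overlap} of $f$.
We call $v$ \emph{long} if $R\cap(R+v)=\emptyset$, that is, if $|v_k|\geq m_k$ for
some $k$. A \emph{diamond} of $f$ is a pair $v,w$ of 1-error overlaps such that both
$v+w$ and $v-w$ are long.

Two $f$-free pictures $\alpha,\beta$ on the same box are \emph{$p$-critical} if they
differ in exactly $p\geq2$ cells, and changing any one of these cells of $\alpha$ to
its letter in $\beta$ gives a picture that contains $f$.

\begin{lemma}\label{crit}
$Q_n(f)$ is not isometric in $Q_n$ if and only if there are $p$-critical pictures of
size $n$ for some $p$.
\end{lemma}

\begin{proof}
If $\alpha,\beta$ are $p$-critical, then the first step of any path of length $p$ from
$\alpha$ to $\beta$ leaves $Q_n(f)$. Conversely, among the $f$-free pairs that are not
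joined in $Q_n(f)$ by a shortest path of $Q_n$, choose $\alpha,\beta$ differing in the
least number $p$ of cells. Then $p\geq2$. An $f$-free step from $\alpha$ towards
$\beta$ could be completed to such a path by the minimality of $p$, so there is none.
\end{proof}

\begin{lemma}\label{cycle}
Suppose that $f$ has no 2-error overlap and that there are $p$-critical pictures on a
box $B$. Then for some $\ell$ with $3\leq\ell\leq p$ there are distinct positions
$c_1,\ldots,c_\ell$, indexed modulo $\ell$, such that the following holds for every
$i$. We have $R+c_i\subseteq B$. The copy $f^{(c_i)}$ disagrees with $f^{(c_{i-1})}$
at exactly one cell $x$ and with $f^{(c_{i+1})}$ at exactly one cell $x'$, and
\[
x\notin R+c_{i+1},\qquad x'\notin R+c_{i-1}.
\]
In particular $x\neq x'$.
\end{lemma}

\begin{proof}
Let $D$ be the set of cells where the critical pictures $\alpha,\beta$ differ. For
$x\in D$ choose a position $c(x)$ at which $f$ appears when $\alpha(x)$ is changed to
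$\beta(x)$. Since $\alpha$ is $f$-free, $f^{(c(x))}$ differs from $\alpha$ exactly at
$x$. Thus the positions $c(x)$ are distinct. Draw an arc $x\to x'$ whenever
$x'\in D\setminus\{x\}$ lies in $R+c(x)$. Every $x$ has an outgoing arc, since
otherwise $\beta$ contains $f$ at $c(x)$.

If $x\to x'$, then $f^{(c(x))}$ and $f^{(c(x'))}$ disagree at $x'$. The only other
cell where they can disagree is $x$, and they do so exactly when $x'\to x$. As there
is no 2-error overlap, the digraph has no cycle of length two, and the two copies
disagree only at $x'$. Take a shortest directed cycle $x_1\to\cdots\to x_\ell\to x_1$
and put $c_i=c(x_i)$. Neither $x_{i+1}\to x_i$ nor $x_{i-1}\to x_{i+1}$ is an arc, so
the statement holds with $x=x_i$ and $x'=x_{i+1}$.
\end{proof}

The next two lemmas show that a picture is $f$-free. The first is the comparison of
three copies; compare \cite[Lemma 2.3]{wz}.

\begin{lemma}\label{three}
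Let $\delta\in E(v)$. Suppose that a picture $\gamma$, defined on a box containing
$R+c$ and $R+c+v$, differs from $f^{(c)}$ only at $x$ and from $f^{(c+v)}$ only at
$x'$. If $\gamma$ contains $f$ at $t$ and $t+\delta\in R+c$, then
\[
t+\delta=x\qquad\text{or}\qquad t+\delta+v=x'.
\]
\end{lemma}

\begin{proof}
Put $y=t+\delta$. The copy at $t$ gives
$\gamma(y)=f(\delta)\neq f(\delta+v)=\gamma(y+v)$. If $y\neq x$ and $y+v\neq x'$, then
the other two copies give $\gamma(y)=f(y-c)=\gamma(y+v)$, a contradiction.
\end{proof}

A union of overlapping copies is usually not a box, so the remaining cells have to be
filled.

\begin{lemma}\label{fill}
Let $C\subset\Z^d$ be finite, let $B$ be a box containing $U=\bigcup_{c\in C}(R+c)$,
and let $o\in\Z^d$. The cells of $B\setminus U$ can be filled so that, whatever
letters are placed on $U$, the resulting picture can contain $f$ only at positions in
$\bigcup_{c\in C}[o,c]$.
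\end{lemma}

\begin{proof}
For a cell $z$, let $\rho(z)$ be the corner of $R$ whose $k$th coordinate is $m_k-1$
if $z_k>o_k$ and $0$ otherwise. Fill each $z\in B\setminus U$ with a letter different
from $f(\rho(z))$.

Suppose that the picture contains $f$ at $t$. Define a cell $z$ by $z_k=t_k+m_k-1$ if
$t_k\geq o_k$, and $z_k=t_k$ otherwise. Since $m_k\geq2$, we have $z=t+\rho(z)$. So
$z$ carries the letter $f(\rho(z))$, and hence $z\in R+c$ for some $c\in C$. This
gives $o_k\leq t_k\leq c_k$ when $t_k\geq o_k$, and $c_k\leq t_k<o_k$ otherwise. Thus
$t\in[o,c]$.
\end{proof}

\section{A basic result on $p$-critical pictures}

We first show that a 2-error overlap and a diamond each give critical pictures. In
both proofs $B$ is a box of size $n$ containing the copies that are used, and $\alpha$
and $\beta$ receive the same filling from Lemma \ref{fill}. The three-cell
construction in the first proof is the one found for words in \cite{wz}.

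\begin{lemma}\label{two}
If $f$ has a 2-error overlap, then there are 2-critical or 3-critical pictures of size
$n$ whenever $n_k\geq2m_k-1$ for all $k$.
\end{lemma}

\begin{proof}
Let $E(v)=\{\delta,\eta\}$. The copies $f^{(0)}$ and $f^{(v)}$ disagree at
$x=\delta+v$ and $y=\eta+v$. On their union, let $\alpha$ differ from $f^{(0)}$ only
at $x$ and from $f^{(v)}$ only at $y$. Define $\beta$ in the same way with $x$ and $y$
exchanged. Fill the other cells by Lemma \ref{fill} with $o=0$. If $\alpha$ and
$\beta$ are $f$-free, then they are 2-critical.

Otherwise we may suppose that $\alpha$ contains $f$ at some $t$. Then $t\in[0,v]$ and
$t\neq0,v$. Since $R$ is a box, $t+\delta$ and $t+\eta$ lie in $R$. Lemma \ref{three}
applied to $\delta$ gives $t=\eta-\delta$, and applied to $\eta$ it gives
$t=v-(\eta-\delta)$. So with $h=\eta-\delta$ we have
\begin{equation}\label{half}
t=h,\qquad v=2h.
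\end{equation}

The cell $x=\eta+h$ lies in $R+h$, and $f^{(h)}$ agrees with $\alpha$. Hence $f^{(0)}$
and $f^{(h)}$ disagree only at $x$, that is, $E(h)=\{\eta\}$. Put $z_j=\delta+jh$ and
call $\{z_j:j\in\Z\}$ the special line. Every coset of $\Z h$ meets $R$ in consecutive
points, so $f$ is constant on each coset other than the special line. The cells
$z_0,z_1,z_2,z_3$ are $\delta,\eta,x,y$, and they lie in $R$. Thus along the special
line $f$ reads $a^rb^s$, where $a\neq b$ and $r,s\geq2$. We distinguish two cases.

\medskip\noindent\textbf{Case 1.} $r+s>4$.

The vector $v'=(r+s-2)h$ is a 2-error overlap, and $E(v')$ consists of the first two
cells of the special line in $R$. They differ by $h$, and $v'\neq\pm2h$. So
\eqref{half} cannot occur for $v'$, and the construction above applied to $v'$ gives
2-critical pictures.

\medskip\noindent\textbf{Case 2.} $r=s=2$.

Take the copies at $0,h,2h,3h$. They fit in a box of size $n$, because $z_0,z_3\in R$
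gives $3|h_k|\leq m_k-1$. Off the special line they agree, and there $\alpha$ and
$\beta$ take the common letters. The copy $f^{(ih)}$ reads $aabb$ on
$z_i,\ldots,z_{i+3}$. On $z_0,\ldots,z_6$ put
\[
\alpha=aababbb,\qquad\beta=aaababb .
\]
These words differ at $z_2,z_3,z_4$. The picture $\alpha$ differs from
$f^{(0)},f^{(2h)},f^{(3h)}$ only at $z_3,z_2,z_4$, respectively. The picture $\beta$
differs from $f^{(0)},f^{(h)},f^{(3h)}$ only at $z_2,z_4,z_3$, respectively. So it
remains to make both pictures $f$-free.

Fill by Lemma \ref{fill} with $o=h$. If $\alpha$ or $\beta$ contains $f$ at $t$, then
$t\in[0,h]\cup[h,3h]$, and Lemma \ref{three} applies as follows.
\[
\begin{array}{c|c|c|c|c}
\text{picture}&\text{range of }t&\text{copies at}&\text{error}&\text{hypothesis}\\\hline
\alpha&[0,h]&0,\ 2h&z_0\in E(2h)&t+z_0\in[z_0,z_1]\subseteq R\\
\alpha&[h,3h]&2h,\ 3h&z_1\in E(h)&t+z_1\in[z_2,z_4]\subseteq R+2h\\
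\beta&[0,h]&0,\ h&z_1\in E(h)&t+z_1\in[z_1,z_2]\subseteq R\\
\beta&[h,3h]&h,\ 3h&z_0\in E(2h)&t+z_0\in[z_1,z_3]\subseteq R+h
\end{array}
\]
In each row the conclusion of the lemma gives $t\in\Z h$, so $t\in\{0,h,2h,3h\}$. But
neither $aababbb$ nor $aaababb$ contains $aabb$. Hence $\alpha$ and $\beta$ are
3-critical.
\end{proof}

\begin{lemma}\label{diamond}
If $f$ has a diamond, then there are 4-critical pictures of size $n$ whenever
$n_k\geq3m_k-2$ for all $k$.
\end{lemma}

\begin{proof}
Let $v,w$ be a diamond, with $E(v)=\{\delta\}$ and $E(w)=\{\eta\}$. Take the copies at
$0,v,v+w,w$. They fit in a box of size $n$, since $|v_k|+|w_k|\leq2(m_k-1)$. Opposite
copies in this cyclic order are disjoint, so no cell lies in three copies. Put
$x=\delta+v$ and $y=\eta+w$. The copies agree everywhere except at four distinct
cells, where we define $\alpha$ and $\beta$ by the table below.
\[
\begin{array}{c|c|c|c}
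\text{cell}&\text{lies in the copies at}&\alpha&\beta\\\hline
x&0,\ v&f(\delta+v)&f(\delta)\\
y+v&v,\ v+w&f(\eta+w)&f(\eta)\\
x+w&v+w,\ w&f(\delta)&f(\delta+v)\\
y&w,\ 0&f(\eta)&f(\eta+w)
\end{array}
\]
On the rest of the union both pictures take the letters of the copies. Then $\alpha$
differs from $f^{(0)},f^{(v)},f^{(v+w)},f^{(w)}$ only at $y,\ x,\ y+v,\ x+w$,
respectively. Changing any of these cells to its letter in $\beta$ completes a copy.
So it remains to make $\alpha$ and $\beta$ both $f$-free.

Put $I=R-\delta$ and $J=R-\eta$. Then
\begin{equation}\label{member}
0,v\in I,\qquad w,v+w\in I+w,\qquad 0,w\in J,\qquad v,v+w\in J+v .
\end{equation}
So each of $I,I+w$ meets each of $J,J+v$. Also $I$ meets $I+w$ and $J$ meets $J+v$,
since $w$ and $v$ are not long. Pairwise intersecting intervals have a common point,
and hence so do pairwise intersecting boxes. Choose $o$ in all four boxes, and fill by
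Lemma \ref{fill} with this $o$.

Suppose that $\alpha$ contains $f$ at $t$. Then $t\notin\{0,v,w,v+w\}$, and
$t\in[o,c]$ for one of these four positions $c$. By \eqref{member} and the choice of
$o$, the position $t$ lies in one of $I,I+w$ and also in one of $J,J+v$.

If $t\in I$, then Lemma \ref{three} for $\delta$ and the copies at $0,v$ gives
$t+\delta=y$ or $t=0$. If $t\in I+w$, then the copies at $w,v+w$ give $t=v+w$ or
$t+\delta=y$. Hence $t+\delta=y$, and
\[
f(\delta)=\alpha(y)=f(\eta).
\]
If $t\in J$, then Lemma \ref{three} for $\eta$ and the copies at $0,w$ gives $t=w$ or
$t+\eta=x$. If $t\in J+v$, then the copies at $v,v+w$ give $t+\eta=x$ or $t=v$. Hence
$t+\eta=x$, and
\[
f(\eta)=\alpha(x)=f(\delta+v).
\]
Therefore $f(\delta)=f(\delta+v)$, contrary to $\delta\in E(v)$. So $\alpha$ is
$f$-free. Exchanging $(v,\delta)$ with $(w,\eta)$ exchanges $\alpha$ with $\beta$ and
permutes the four boxes, so $\beta$ is $f$-free as well.
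\end{proof}

An example is shown in Fig.~1.

\begin{figure}[h]
\[
f=\begin{matrix}1&0&1\\0&1&0\end{matrix}\qquad
\alpha=\begin{matrix}
0&0&1&0&1&0&0\\
1&0&\mathbf{1}&1&\mathbf{0}&0&1\\
0&1&\mathbf{1}&0&\mathbf{0}&1&0\\
1&1&0&1&0&1&1\end{matrix}\qquad
\beta=\begin{matrix}
0&0&1&0&1&0&0\\
1&0&\mathbf{0}&1&\mathbf{1}&0&1\\
0&1&\mathbf{0}&0&\mathbf{1}&1&0\\
1&1&0&1&0&1&1\end{matrix}
\]
\begin{center}\small
Fig.~1. The 4-critical pictures given by the diamond $v=(2,1)$, $w=(2,-1)$.
\end{center}
\end{figure}

We now look for diamonds near the corners of $f$. For $\eps\in\{-1,1\}^d$, let
$\kappa(\eps)$ be the corner of $R$ whose $k$th coordinate is $0$ if $\eps_k=-1$ and
$m_k-1$ if $\eps_k=1$. For a size $P$ with $1\leq P_k\leq m_k$, let $K(\eps,P)$ be the
box of size $P$ in $R$ that contains $\kappa(\eps)$. Let $\iota(\eps,P)$ be its corner
opposite to $\kappa(\eps)$. The cells $\iota(\eps,P)$ and $\iota(-\eps,P)$ are mirror
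images through the center of $R$. Put
\[
v(\eps,P)=\bigl(\eps_k(m_k-P_k)\bigr)_{k=1}^d .
\]
We call $(\eps,P)$ \emph{mixed} if $f$ is not constant on $K(\eps,P)\cup K(-\eps,P)$.
We call it \emph{minimal} if it is mixed and $P$ is minimal with this property in the
coordinatewise order. Enlarging $P$ keeps a pair mixed.

\begin{lemma}\label{corner}
Suppose that $f$ has no 2-error overlap.
\begin{enumerate}
\item[(i)] If $(\eps,P)$ is minimal, then $v(\eps,P)$ is a 1-error overlap. If
moreover $f(\kappa(\eps))=f(\kappa(-\eps))=b$, then exactly one of the letters
$f(\iota(\eps,P))$, $f(\iota(-\eps,P))$ differs from $b$.
\item[(ii)] If two opposite corners carry the letter $b$, then the set of cells with a
letter other than $b$ is either empty or not symmetric about the center of $R$.
\item[(iii)] Let $(\eps,P)$ and $(\eps',P')$ be mixed. If there are $k,l$ with
\[
\eps_k=\eps'_k,\quad P_k+P'_k\leq m_k,\qquad \eps_l\neq\eps'_l,\quad P_l+P'_l\leq m_l,
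\]
then $f$ has a diamond.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $v=v(\eps,P)$. The cells $\delta$ with $\delta,\delta+v\in R$ form
$K(-\eps,P)$, and translation by $v$ maps this box onto $K(\eps,P)$. If the two
corners carry different letters, then $P=(1,\ldots,1)$ and $E(v)=\{\kappa(-\eps)\}$.

Suppose that both carry $b$, so that $P\neq(1,\ldots,1)$. Every cell of $K(\eps,P)$
other than $\iota(\eps,P)$ lies in a smaller box at the same corner, and so carries
$b$. The same holds for $-\eps$. The translation sends $\kappa(-\eps)$ to
$\iota(\eps,P)$, and sends the different cell $\iota(-\eps,P)$ to $\kappa(\eps)$. Hence
$|E(v)|$ counts how many of the two letters $f(\iota(\pm\eps,P))$ differ from $b$.
This number is not $0$ because the pair is mixed, and it is not $2$ by hypothesis.

(ii) Let the corners be $\kappa(\pm\eps)$. If the set is not empty, then $(\eps,m)$ is
mixed. Apply (i) to a minimal pair $(\eps,P)$.

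(iii) Decreasing $P$ and $P'$ preserves the inequalities, so we may suppose that both
pairs are minimal. By (i), $v=v(\eps,P)$ and $w=v(\eps',P')$ are 1-error overlaps.
Moreover $|v_k+w_k|=2m_k-P_k-P'_k\geq m_k$, and likewise $|v_l-w_l|\geq m_l$.
\end{proof}

We call $f$ a \emph{corner picture} if it is constant outside one corner cell of $R$.
This includes the constant pictures. If $m_j$ is odd for all $j\neq k$, then
\[
A_k=\{z\in R:\ z_j=(m_j-1)/2\text{ for all }j\neq k\}
\]
is a \emph{central axis} of $R$. We call $f$ \emph{axial} if it is constant outside
some central axis.

\begin{theorem}\label{basic}
If $f$ has neither a 2-error overlap nor a diamond, then $f$ is a corner picture or is
axial.
\end{theorem}

\begin{proof}
We distinguish three cases according to the letters at the corners.

\medskip\noindent\textbf{Case 1.} $f(\kappa(\eps))\neq f(\kappa(-\eps))$ for some $\eps$.

Then $(\eps,(1,\ldots,1))$ is mixed. Choose $\eps'\neq\pm\eps$ and put
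$b=f(\kappa(\eps'))$. The sets $I=\{k:\eps_k=\eps'_k\}$ and
$J=\{l:\eps_l\neq\eps'_l\}$ are nonempty. For $k\in I$ and $l\in J$, the pair
$(\eps',m-e_k-e_l)$ is not mixed, by Lemma \ref{corner}(iii). So $f$ equals $b$ on all
the boxes $K(\pm\eps',m-e_k-e_l)$.

Let $z$ be a cell with $f(z)\neq b$. It lies in none of the boxes
$K(\eps',m-e_k-e_l)$, so it agrees with $\kappa(-\eps')$ in all coordinates of $I$ or
in all coordinates of $J$. Likewise it agrees with $\kappa(\eps')$ on $I$ or on $J$.
These two corners differ in every coordinate, so $z$ agrees with one of them on $I$
and with the other on $J$. Thus $z\in\{\kappa(\eps),\kappa(-\eps)\}$. By Lemma
\ref{corner}(ii) for the corners $\kappa(\pm\eps')$, only one of these two cells
carries a letter other than $b$. Hence $f$ is a corner picture.

\medskip\noindent\textbf{Case 2.} Opposite corners always carry equal letters, but not
all corners carry the same letter.

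There are $\eps,\eps'$ that differ in a single coordinate $l$ and satisfy
$f(\kappa(\pm\eps))=a\neq b=f(\kappa(\pm\eps'))$. Let $P_l=m_l$ and $P_k=1$ for
$k\neq l$. Then $\iota(\pm\eps,P)=\kappa(\pm\eps')$, and both these cells carry $b$.
So $(\eps,P)$ is mixed, but by Lemma \ref{corner}(i) it is not minimal. Hence
$(\eps,P-e_l)$ is mixed.

Next let $P'_l=1$ and $P'_k=m_k$ for $k\neq l$. Then
$\iota(\pm\eps',P')=\kappa(\mp\eps)$, and both these cells carry $a$. As before,
$(\eps',P')$ is mixed and not minimal, so $(\eps',P'-e_k)$ is mixed for some
$k\neq l$. Lemma \ref{corner}(iii) applied to $(\eps,P-e_l)$ and $(\eps',P'-e_k)$ gives
a diamond. So this case does not occur.

\medskip\noindent\textbf{Case 3.} All corners carry the same letter $b$.

Let $S$ be the set of cells with a letter other than $b$. We may suppose that
$S\neq\emptyset$. For a cell $z$ put $\hat z_k=z_k-(m_k-1)/2$. For $z\in S$ and any
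$\eps$, the size $P$ with
\[
P_k=(m_k+1)/2-\eps_k\hat z_k\qquad(k=1,\ldots,d)
\]
satisfies $\iota(\eps,P)=z$, so $(\eps,P)$ is mixed.

\medskip\noindent\textbf{Claim.} \emph{If $z,y\in S$, then $\hat y=\pm\hat z$, or
$\hat y$ and $\hat z$ lie on a common coordinate axis.}

\smallskip
Suppose that there are $k\neq l$ with $\hat z_k+\hat y_k\neq0$ and
$\hat z_l-\hat y_l\neq0$. Both numbers are integers. Choose $\eps,\eps'$ so that
$\eps_k=\eps'_k$ is the sign of the first and $\eps_l=-\eps'_l$ is the sign of the
second. Let $P$ belong to $z,\eps$ and let $P'$ belong to $y,\eps'$ as above. Then
\[
P_k+P'_k=m_k+1-|\hat z_k+\hat y_k|\leq m_k,\qquad
P_l+P'_l=m_l+1-|\hat z_l-\hat y_l|\leq m_l .
\]
Lemma \ref{corner}(iii) gives a diamond, a contradiction. Hence one of the vectors
$\hat z+\hat y$, $\hat z-\hat y$ is zero, or both are supported on the same single
coordinate. This proves the claim.

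\smallskip
Suppose that some $z\in S$ has $\hat z$ on no coordinate axis. By the claim, $S$
contains no cell other than $z$ and its mirror image. So $S=\{z\}$ by Lemma
\ref{corner}(ii). As $z$ is not a corner, $0<z_k<m_k-1$ for some $k$. Then
$E(e_k)=\{z-e_k,z\}$, so $e_k$ is a 2-error overlap, a contradiction.

Thus every $\hat z$ with $z\in S$ lies on a coordinate axis. By the claim, the nonzero
ones lie on the same axis. Hence $f$ is axial.
\end{proof}

\section{Solutions of Problems \ref{pr1} and \ref{pr2}}

We first compute the overlaps of an axial picture. After permuting the coordinates,
suppose that $f$ equals $b$ outside $A_d$. Put $L=m_d$, and let $u=u_0\cdots u_{L-1}$
be the word on $A_d$. For $1\leq q\leq L$ put
\[
N(q)=|\{i<q:u_i\neq b\}|+|\{i\geq L-q:u_i\neq b\}| .
\]
Let $v\neq0$ with $q=L-|v_d|\geq1$. There are three possibilities for the copies
$f^{(0)}$ and $f^{(v)}$.
\begin{enumerate}
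\item[(a)] $v_k=0$ for all $k<d$. Then the axes lie on one line, and the copies
disagree exactly where the prefix and the suffix of $u$ of length $q$ do. We call $v$
\emph{straight}.
\item[(b)] $v$ is not straight and $|v_k|\leq(m_k-1)/2$ for all $k<d$. Then the common
part contains the last $q$ axis cells of the lower copy and the first $q$ axis cells of
the upper copy. Each of them faces a letter $b$, so $|E(v)|=N(q)$. We call $v$
\emph{sideways}.
\item[(c)] Otherwise neither axis meets the other copy, and $E(v)=\emptyset$.
\end{enumerate}
Sideways vectors exist for every $q$. Therefore $f$ has no 2-error overlap if and only if
\begin{equation}\label{axis}
u\text{ has no 2-error overlap, and }N(q)\neq2\text{ for }1\leq q\leq L .
\end{equation}

\begin{lemma}\label{good}
Every corner picture is good. So is every axial picture that satisfies \eqref{axis}.
\end{lemma}

\begin{proof}
A constant picture has no overlap with errors, so it is good by Lemmas \ref{crit} and
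\ref{cycle}. Let $f$ be nonconstant.

Suppose first that $f$ is a corner picture. After reflections its exceptional cell is
$0$. Two distinct copies can disagree only at the exceptional cell of one of them, and
that cell lies in the other copy only if the position of the first is coordinatewise
at least the position of the second. So there is no 2-error overlap. If $f$ were bad,
take the cycle of Lemma \ref{cycle} and a position $c_i$ with the largest sum of
coordinates. Then $x=x'=c_i$, a contradiction.

Now let $f$ be axial, with the notation above, and suppose that it is bad. Let $j$ be
the least index with $u_j\neq b$. After a reflection we may assume that the last $j$
letters of $u$ also equal $b$. Then $N(q)=0$ for $q\leq j$, and if $N(q)=1$, the one
letter counted is $u_j$ in the prefix.

Take the cycle of Lemma \ref{cycle} and a position $c_i$ with the largest last
coordinate. Translate so that $c_i=0$. Each of the two neighbors $c_{i-1},c_{i+1}$ is
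straight or sideways, and has last coordinate at most $0$. A sideways neighbor
disagrees with $f^{(0)}$ at the cell $z$ that carries $u_j$ in $f^{(0)}$.

If both neighbors are sideways, then $x=x'=z$, which is impossible. If both are
straight, then one of the sets $R\cap(R+c_{i-1})$, $R\cap(R+c_{i+1})$ contains the
other. This contradicts $x\notin R+c_{i+1}$ or $x'\notin R+c_{i-1}$. Finally, suppose
that one neighbor is sideways and the other is straight. By Lemma \ref{cycle}, the copy
at the straight neighbor does not contain $z$. So it shares at most $j$ axis cells with
$f^{(0)}$. The first $j$ and the last $j$ letters of $u$ all equal $b$, so these two
copies do not disagree, a contradiction.
\end{proof}

The next theorem answers Problem \ref{pr1}.

\begin{theorem}\label{main}
Let $f$ be a picture of dimension $d\geq2$ over a finite alphabet, with all sides at
least 2. The following are equivalent.
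\begin{enumerate}
\item[(i)] $f$ is good.
\item[(ii)] $f$ has neither a 2-error overlap nor a diamond.
\item[(iii)] $f$ is a corner picture, or $f$ is axial and satisfies \eqref{axis}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{crit}, \ref{two} and \ref{diamond} show that (i) implies (ii). By Theorem
\ref{basic} and the description \eqref{axis}, (ii) implies (iii). Lemma \ref{good}
shows that (iii) implies (i).
\end{proof}

The axial family contains nonconstant pictures. For $L\geq3$, the word $u=1^{L-1}0$
with $b=0$ has one error in each overlap. It also has $N(q)=2q-1$ for $q<L$, and
$N(L)\geq4$. So it satisfies \eqref{axis}.

In contrast with the positive density of good words \cite{ks}, good pictures are rare.

\begin{corollary}
Of the $\sigma^{m_1\cdots m_d}$ pictures of size $m$, at most
\[
\sigma+2^d\sigma(\sigma-1)+\sum_{k=1}^d\sigma^{m_k+1}
\]
are good. If at least two sides are even, exactly $\sigma+2^d\sigma(\sigma-1)$ are
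good. For fixed $d$ and $\Sigma$, goodness can be decided in time linear in the number
of cells.
\end{corollary}

\begin{proof}
There are $\sigma$ constant pictures and $2^d\sigma(\sigma-1)$ other corner pictures.
At most $\sigma^{m_k+1}$ pictures are constant outside $A_k$, and there is no central
axis when two sides are even. Whether $f$ is a corner picture or axial can be checked
in linear time, and the values $N(q)$ can be computed in linear time. B\'eal and
Crochemore \cite{bc} decide in linear time whether a word has a 2-error overlap.
\end{proof}

The last theorem answers Problem \ref{pr2}. For words the corresponding bounds are
$p\leq3$ and length $2|f|-1$ \cite{wz}.

\begin{theorem}
\begin{enumerate}
\item[(i)] If $f$ is bad and $n_k\geq3m_k-2$ for all $k$, then there are $p$-critical
pictures of size $n$ for some $p\in\{2,3,4\}$.
\item[(ii)] Let $d=2$, let $m_1+m_2$ be odd, and let $f(z)=(z_1+z_2)\bmod2$. Then
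$Q_n(f)$ fails to be isometric in $Q_n$ exactly when $n_1\geq3m_1-2$ and
$n_2\geq3m_2-2$. There are no 2-critical or 3-critical pictures of any size.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{main}, $f$ has a 2-error overlap or a diamond. Apply Lemma
\ref{two} or Lemma \ref{diamond}.

(ii) Let $v$ be a vector that is not long. Then $E(v)$ is empty if $v_1+v_2$ is even,
and has $(m_1-|v_1|)(m_2-|v_2|)$ elements if $v_1+v_2$ is odd. When this product is 2,
the number $|v_1|+|v_2|=m_1+m_2-3$ is even. So $f$ has no 2-error overlap, and its
1-error overlaps are the four vectors $(\pm(m_1-1),\pm(m_2-1))$. Two of them form a
diamond. By Lemma \ref{diamond}, $Q_n(f)$ is not isometric for the stated sizes.

Conversely, suppose that there are $p$-critical pictures of size $n$, and take the
cycle of Lemma \ref{cycle}. Each step changes the first coordinate by $\pm(m_1-1)$. So
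$\ell$ is even, and $p\geq\ell\geq4$. If $n_1<3m_1-2$, then the first coordinates of
the $c_i$ take only two values. A position $c_i$ with the largest second coordinate
then has $c_{i-1}=c_{i+1}$, a contradiction. Hence $n_1\geq3m_1-2$, and by symmetry
$n_2\geq3m_2-2$.
\end{proof}

\begin{note}
Wei and Zhang \cite{wz} also proved that the square of a good word is good. This fails
for pictures. By Theorem \ref{main},
$\begin{smallmatrix}1&0\\0&0\end{smallmatrix}$ is good, while
$\begin{smallmatrix}1&0&1&0\\0&0&0&0\end{smallmatrix}$ is bad.
\end{note}

\end{document}
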